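\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\srk}{\operatorname{srk}}
\newcommand{\bsrk}{\operatorname{\underline{srk}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\proof}{\noindent{\it Proof:\ }}
\newcommand{\qed}{\hfill$\square$\medskip}

\title{On Comon's conjecture for real ternary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $d\ge 6$ we give a real ternary form of degree $d$ whose rank is smaller than its symmetric rank. Hence three is the least dimension in which Comon's conjecture fails over the real numbers. We prove that the difference of the two ranks is unbounded on real ternary forms, and that the border rank version of the conjecture fails for them as well.
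\end{abstract}

\section{Introduction}

\textbf{Motivation.}
When a symmetric tensor, such as a tensor of moments, is split into terms of rank one, we may or may not require the terms to be symmetric. Let $V$ be a real vector space, and regard a form $f\in S^dV$ as a symmetric element of $V^{\otimes d}$. Its \emph{rank} $\rk f$ and its \emph{symmetric rank} $\srk f$ are the least values of $r$ for which, respectively,
$$f=\sum_{i=1}^r v_{i1}\otimes\cdots\otimes v_{id},\qquad f=\sum_{i=1}^r c_i\,v_i^d,$$
with real vectors and real coefficients. The \emph{symmetric border rank} $\bsrk f$ is the least $r$ such that $f$ is a limit of real forms of symmetric rank at most $r$. The border rank is defined in the same way from the rank.

Comon's conjecture \cite{CGLM} is the equality $\rk f=\srk f$, over $\R$ or over $\C$. It has been proved for tensors of small rank, see \cite{ZHQ,Fr,Se}, and in particular it holds when $\dim V=2$. The first counterexample, proposed by Shitov \cite{Sh1}, turned out to contain an error \cite{Dr}. Real counterexamples of large dimension were given by Shitov \cite{Sh2} in order four and by Wang and Seigal \cite{WS} in order six, and the latter authors asked whether small ones exist. Recently Lovitz \cite{Lo} found one of size $27\times27\times27$, valid over both fields. Li \cite{Li} then found a real $4\times4\times4\times4$ tensor of rank $10$ and symmetric rank $11$, and by taking direct sums he obtained a difference $m$ between the two ranks in dimension $4m$.

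These works leave open whether the conjecture holds in dimension three, and whether the difference stays bounded when the dimension is fixed. The analogous question for border ranks is \cite[Problem 25]{Sh1}. Positive cases are discussed in \cite{MV}, and we have found no counterexample in the literature.

\textbf{Contribution.}
We answer these three questions over $\R$, using ternary forms which are combinations of powers of points lying on one or several conics. For such forms interpolation gives a short non-symmetric decomposition, as in Li's upper bound for Hankel tensors \cite[Prop.~3.3]{Li}. The work lies in the lower bounds, which must hold for decompositions with real points anywhere in the plane.

\medskip

\textbf{Main Theorem}
\begin{itemize}
\item[(i)] Let $d\ge6$, $w=x+\ii y$ and
$$f_d=2d\,\re (w^d)+\bigl(x^2+y^2+2(d-1)z^2\bigr)\re (w^{d-2}).$$
Then $\rk f_d\le 2d-1$ and $\srk f_d=2d$.
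\item[(ii)] For every $d\ge 254$ there is a real ternary form $f$ of degree $d$ with $\rk f\le 2d-1$ and $\bsrk f\ge 2d$.
\item[(iii)] Let $m\ge1$. For every sufficiently large $d$ there is a real ternary form $f$ of degree $d$ with
$$\rk f\le 2m(d-m+1)-m,\qquad \srk f\ge 2m(d-m+1).$$
\end{itemize}

\medskip

Since binary forms satisfy the conjecture (Proposition \ref{binary}), the dimension in (i) and (iii) is the least possible. The border rank is at most the rank, so (ii) disproves the real border rank version. By (iii), the largest value of $\srk f-\rk f$ on real ternary forms of degree $d$ tends to infinity with $d$.

Parts (i) and (ii) are proved in section 3, and part (iii) in section 4. Our lower bounds rest on the reality of the points, and they say nothing about complex ternary forms. We leave that case open, as well as the question whether the degree $6$ in (i) can be lowered.

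\section{Preliminaries: binary forms and forms on a curve}

The saving in (i) can be seen directly. Put $\ell_\theta=x\cos\theta+y\sin\theta+z$ and $v_k=\ell_{k\pi/d}$ for $0\le k<2d$. The coefficients of $\ell_\theta^{d-1}$ are trigonometric polynomials of degree less than $d$, hence $\sum_k(-1)^kv_k^{d-1}=0$. It follows that
\begin{equation}\label{saving}
\sum_{k=0}^{2d-1}c_kv_k^{d}=\sum_{k=1}^{2d-1}v_k^{\otimes(d-1)}\otimes\bigl(c_kv_k-(-1)^kc_0v_0\bigr)
\end{equation}
for any coefficients $c_k$. We shall choose them so that the left side is a shortest symmetric decomposition.

Nothing of this kind happens in two variables. This is a consequence of the theorem of Zhang, Huang and Qi \cite{ZHQ} on tensors whose rank is less than their order. We include a proof for completeness.

\begin{prop}\label{binary}
Every real binary form $f$ satisfies $\rk f=\srk f$.
\end{prop}
\proof
A real binary form of degree $d$ has symmetric rank at most $d$ \cite[Prop.~2.1]{CO}. So we may assume $r=\rk f<d$, and it is enough to show that all terms of a shortest decomposition are symmetric.

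For a set $B$ of terms, let $P(B)$ be the set of positions in which their factors are not all proportional. Fix a term $\rho$, and a maximal set $B\ni\rho$ with $|P(B)|\le|B|$. Every nonempty set $A$ disjoint from $B$ has $|P(A\cup B)\setminus P(B)|>|A|$. By Hall's theorem we can assign distinct positions outside $P(B)$ to the terms $\sigma\notin B$, so that the factors of $\sigma$ and $\rho$ are independent in the position assigned to $\sigma$. Contract in that position with a functional which kills the factor of $\sigma$ but not that of $\rho$.

The result is symmetric. Up to a nonzero scalar, it is the sum of the terms in $B$ with some common factors removed. There remain $d-r+|B|>|P(B)|$ positions, so a common factor is left, and a symmetric tensor with a tensor factor is a multiple of a power. Hence the sum of the terms in $B$ has rank at most one, and $B=\{\rho\}$.

Maximality now gives $|P(A\cup\{\rho\})|\ge|A|+2$, so the contraction can be performed away from any two prescribed positions. The result is a nonzero symmetric product of factors of $\rho$. Thus the factors of $\rho$ in these two positions are proportional.
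\qed

From now on $V=\langle x,y,z\rangle$. A \emph{point} is a nonzero vector of $V_\C$ up to scalars. An \emph{operator} of degree $k$ is a homogeneous polynomial function $G$ of degree $k$ on $V_\C$. It defines a plane curve, and it acts linearly on forms by
$$G\circ v^n=G(v)\,v^{n-k}\qquad (n\ge k).$$
Up to a constant this is the usual action by differentiation. We have $(GH)\circ f=G\circ(H\circ f)$, and for $k=n$ the pairing is perfect. Put
$$N(k,n)=\binom{n+2}{2}-\binom{n-k+2}{2}=kn-\frac{k(k-3)}2 .$$

\begin{prop}\label{upper}
Let $F$ be a squarefree operator of degree $k$.

(i) For $n\ge k$, the forms of degree $n$ killed by $F$ make up a space of dimension $N(k,n)$. It is spanned by the $n$-th powers of the points of any Zariski dense subset of the curve $F=0$.

(ii) Assume that the real points are Zariski dense in this curve. If $f$ is real of degree $d>k$ and $F\circ f=0$, then $\rk f\le N(k,d-1)$.
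\end{prop}
\proof
(i) Both the kernel and the span are the orthogonal of the space of multiples of $F$ of degree $n$.

(ii) As a tensor, $f=\frac1d(\partial_xf\otimes x+\partial_yf\otimes y+\partial_zf\otimes z)$, and $F$ kills the three derivatives. Expand them in a basis of $N(k,d-1)$ powers $v_i^{d-1}$ of real points, and collect the terms with the same $v_i$.
\qed

Recall that the $n$-th powers of at most $n+1$ distinct points are independent. We need the following refinement, see \cite[Theorem 3.8]{Cou}. It was applied to the comparison of real and complex symmetric ranks in \cite{BB}.

\begin{prop}\label{CB}
Let $n\ge2$, and let $X$ be a set of at most $3n-1$ points whose $n$-th powers are dependent. Then $X$ contains $n+2$ points on a line, or $2n+2$ points on a (possibly reducible) conic.
\end{prop}

\section{Hyperbolic forms on a conic, with an application to border rank}

Let $Q(ax+by+cz)=a^2+b^2-c^2$, and let $C$ be the conic $Q=0$. Its real points are the $\ell_\theta$. As $G$ runs through the real operators of degree $k$, the function $G(\ell_\theta)$ runs through the real trigonometric polynomials of degree at most $k$.

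We call a real form $f$ of degree $d\ge3$ \emph{hyperbolic} if $Q\circ f=0$ and $f(\cos\phi,\sin\phi,1)$ has exactly $2d$ zeros in $[0,2\pi)$. By Proposition \ref{upper}, such a form has
\begin{equation}\label{hyprank}
\rk f\le N(2,d-1)=2d-1 .
\end{equation}
The next lemma carries over to $C$ the argument, based on Rolle's theorem, by which a binary form with distinct real roots only has maximal real rank \cite[Prop.~3.1 and 3.4(i)]{CO}.

\begin{lemma}\label{rolle}
Let $f$ be hyperbolic of degree $d$. Let $L_1,\ldots,L_{d-1}$ be real lines, each containing a real point of $C$, and let $v$ be a real point of $C$. Then there is a real line $L_d$ through $v$ with $L_1\cdots L_d\circ f\ne0$.
\end{lemma}
\proof
Write $f=\sum c_i\ell_{\theta_i}^d$, and consider the binary form
$$b(s,t)=\sum c_i\Bigl(s\cos\frac{\theta_i}2+t\sin\frac{\theta_i}2\Bigr)^{2d}.$$
Then $b(\cos\frac\phi2,\sin\frac\phi2)=2^{-d}f(\cos\phi,\sin\phi,1)$, so $b$ has $2d$ distinct real roots on the projective line.

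A real line meeting $C$ in $\ell_\alpha$ and $\ell_\beta$, which may coincide, has an equation $L$ with $L(\ell_\theta)=\sin\frac{\theta-\alpha}2\sin\frac{\theta-\beta}2$. With $D_\alpha=\cos\frac\alpha2\,\partial_t-\sin\frac\alpha2\,\partial_s$ we get, for $d$ such lines,
$$(2d)!\;L_1\cdots L_d\circ f=D_{\alpha_1}D_{\beta_1}\cdots D_{\alpha_d}D_{\beta_d}\,b .$$
The data prescribe all the angles except $\beta_d$. By Rolle's theorem, $D_\alpha$ takes a binary form of degree $n\ge2$ with $n$ distinct real roots to a nonzero form with $n-1$ distinct real roots. So the $2d-1$ prescribed derivatives leave a nonzero linear form, and some $D_{\beta_d}$ does not kill it.
\qed

We turn to the form $f_d$. The function
$$f_d(\cos\phi,\sin\phi,1)=2d\cos d\phi+(2d-1)\cos(d-2)\phi$$
has sign $(-1)^k$ at $k\pi/d$. Since $\ell_\theta=z+\frac12(we^{-\ii\theta}+\bar we^{\ii\theta})$, the coefficients of $e^{-\ii d\theta}$ and $e^{-\ii(d-2)\theta}$ in $\ell_\theta^d$ are $2^{-d}w^d$ and $2^{-d}d\,w^{d-2}(w\bar w+2(d-1)z^2)$. This gives the two formulas
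\begin{align}
f_d&=\frac{2^d}{2\pi d}\int_0^{2\pi}\tau(\theta)\,\ell_\theta^d\,d\theta,\qquad \tau(\theta)=2d^2\cos d\theta+\cos(d-2)\theta,\label{integral}\\
f_d&=2^{d-1}\sum_{k=0}^{2d-1}(-1)^k\Bigl(1+\frac1{d^2}\cos\frac{2k\pi}{d}\Bigr)\,\ell_{k\pi/d}^{\,d}.\label{sum}
\end{align}
Hence $f_d$ is hyperbolic and $\srk f_d\le2d$. The proof of the next lemma is the classical argument of Sturm and Hurwitz.

\begin{lemma}\label{sturm}
Let $d\ge6$, and let $G$ be a real operator of degree $k\in\{1,2\}$ which is not a multiple of $Q$. Then $G\circ f_d$ is not a combination of fewer than $2(d-2-k)$ powers of real points of $C$.
\end{lemma}
\proof
The trigonometric polynomial $G(\ell_\theta)$ is nonzero, of some degree $k'\le k$. The lowest frequency occurring in $G(\ell_\theta)\tau(\theta)$ is exactly $d-2-k'$, which lies between $d-2-k$ and $d-k$. Let $H$ be an operator of degree $d-k$. By (\ref{integral}), the number $H\circ(G\circ f_d)$ is nonzero for some $H$, and it vanishes whenever $H(\ell_\theta)$ has degree at most $d-3-k$.

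Trigonometric polynomials of degree at most $d-3-k$ take arbitrary values at any $2(d-2-k)-1$ points of the circle. So in a shorter combination all the coefficients would vanish, whereas $G\circ f_d\ne0$.
\qed

\emph{Proof of the Main Theorem, part (i)}

By (\ref{hyprank}) and (\ref{sum}), only $\srk f_d\ge2d$ remains to be shown. Suppose that $f_d=\sum_{v\in X}c_vv^d$, where $X$ is a set of at most $2d-1$ real points and all $c_v\ne0$.

(a) \emph{Every real conic other than $C$ misses at least two points of $X$.} Otherwise its equation $G$ gives $G\circ f_d=cv^{d-2}$. This form is killed by $Q$, so $c=0$ or $v\in C$, against Lemma \ref{sturm}.

(b) \emph{No line contains $d$ points of $X$.} If $L$ is such a line, then $L\circ f_d$ is a combination, with nonzero coefficients, of the powers of the at most $d-1$ points of $X\setminus L$. As $d-1<2(d-3)$, Lemma \ref{sturm} shows that some of these points are off $C$. Applying $Q$, we see that the $(d-3)$-th powers of those off $C$ are dependent. By Proposition \ref{CB}, $X\setminus L$ consists of $d-1$ collinear points. Then $X$ lies on two real lines, against (a).

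(c) \emph{$X$ lies on $C$.} Otherwise $Q\circ f_d=0$ is a nontrivial relation among the $(d-2)$-th powers of the points of $X\setminus C$. Since $d\ge6$, we have $2d-1\le3(d-2)-1$. By Proposition \ref{CB}, $X\setminus C$ contains $d$ points on a line or $2d-2$ points on a conic. The conic can be taken real, because the points are real, and it differs from $C$. This contradicts (b) or (a).

Add real points of $C$ to $X$ until there are $2d-1$, and join $2d-2$ of them in pairs by lines $L_1,\ldots,L_{d-1}$. Then $L_1\cdots L_d\circ f_d=0$ for every line $L_d$ through the last point. This contradicts Lemma \ref{rolle}.
\qed

Lemma \ref{rolle} allows the points to collide, so it also applies to limits of decompositions.

\medskip

\emph{Proof of the Main Theorem, part (ii)}

Choose non-real points $P_1=x+\ii y,\ P_2,\ldots,P_{24}$ of $C$ such that the $48$ points $P_k,\bar P_k$ are distinct. Put
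$$f=\re(P_1^d)+\eta\sum_{k=2}^{24}\re(P_k^d).$$
For small $\eta>0$ the function $f(\cos\phi,\sin\phi,1)$ has the same sign as $\cos d\phi$ at the multiples of $\pi/d$. Fix such an $\eta$. Then $f$ is hyperbolic, and $\rk f\le2d-1$ by (\ref{hyprank}).

Suppose that $f=\lim_{n}\sum_{i=1}^{2d-1}c_{ni}v_{ni}^d$ with real unit vectors $v_{ni}$. We may assume that $v_{ni}\to v_i$. Say that an operator \emph{covers} a set $A$ of indices if it is a limit of operators $G_n$ with $G_n(v_{ni})=0$ for all $i\in A$. A product covers every index covered by one of its factors. An operator of degree $d$ which covers all the indices kills $f$. A line covers $\{i\}$ if and only if it passes through $v_i$. After passing to a subsequence, every pair of indices is covered by a real line, and every set of at most five indices by a real conic.

Assume first that $v_i\in C$ for at least $d$ indices. Split the indices into $d-1$ pairs and a singleton, each containing such an index. The lines covering the pairs, together with the point of the singleton, contradict Lemma \ref{rolle}.

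Hence $v_i\notin C$ for at least $d$ indices. Split the indices into $g=\lceil(2d-1)/5\rceil$ groups of size at most five, each containing such an index. Each group is covered by a real conic different from $C$. This conic meets $C$ in at most four points, so it contains at most two of the $P_k$. Therefore some $P_k$ lies on the conics of at most $g/12$ groups. For each of these groups, replace the conic by at most five lines which cover the single indices and miss $P_k$. The product of all the conics and lines covers all the indices, does not vanish at $P_k$, and has degree at most $2g+3g/12=9g/4$.

Multiply it by the $23$ lines $P_j\bar P_j$ with $j\ne k$, and by a complex line through $\bar P_k$ which misses $P_k$. For $d\ge254$ the degree is at most $\frac9{20}(2d+3)+24\le d$. Further lines missing $P_k$ give an operator $G$ of degree $d$. It covers all the indices, and $P_k$ is the only one of the $48$ points at which it does not vanish. Thus $G\circ f\ne0$, a contradiction.
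\qed

{\bf Remark}~
In a suitable real basis, the forms killed by $Q$ are the Hankel tensors of dimension three. By \cite[Theorem 2.2]{Li}, such a tensor satisfies $\rk f=\srk f$ if $\rk f\le2d-2$. So the rank in (i) and (ii) is exactly $2d-1$. For instance, the sextic $12\re (w^6)+(x^2+y^2+10z^2)\re (w^4)$ has rank $11$ and symmetric rank $12$, with shortest decompositions given by (\ref{saving}) and (\ref{sum}).

\section{Several conics}

To obtain a difference $m$ we use $m$ conics, each shrinking to a point. Let $o\in V$ and $u\in V_\C$ be such that $o,u,\bar u$ is a basis of $V_\C$, with dual basis $\zeta,\xi,\xi'$. The real operator
$$Q(\eps)=\xi\xi'-\eps^2\zeta^2$$
defines for $\eps>0$ a smooth conic $C(\eps)$, whose real points are $o+\eps(e^{\ii\theta}u+e^{-\ii\theta}\bar u)$. For $\eps=0$ it defines the two lines $\langle o,u\rangle$ and $\langle o,\bar u\rangle$. Expand
$$\bigl(o+\eps e^{\ii\theta}u+\eps e^{-\ii\theta}\bar u\bigr)^n=\sum_{|k|\le n}\eps^{|k|}e^{\ii k\theta}B^n_k(\eps).$$
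The forms $B^n_k(\eps)$ are polynomial in $\eps$ and are killed by $Q(\eps)$. For $k\ge0$ we have $B^n_k(0)=\binom nk o^{n-k}u^k$ and $B^n_{-k}(0)=\binom nk o^{n-k}\bar u^k$. For $0\le a\le n$ let
$$E^n(a)=\langle\, o^{n-k}u^k,\ o^{n-k}\bar u^k\ :\ 0\le k\le a\,\rangle_\C ,$$
a space of dimension $2a+1$.

\begin{lemma}\label{shrink}
Let $\eps$ run through a sequence of positive numbers tending to $0$, and let $h_\eps$ be a combination of the $n$-th powers of at most $2a+1$ real points of $C(\eps)$. If $h_\eps\to h$, then $h\in E^n(a)$.
\end{lemma}
\proof
We have $h_\eps=\sum_k\eps^{|k|}\mu_kB^n_k(\eps)$, where $\mu_k=\sum_{i=1}^{2a+1}c_ie^{\ii k\theta_i}$ depends on $\eps$. The $B^n_k(0)$ are independent, so the numbers $\eps^{|k|}\mu_k$ converge. In particular $\mu_k=O(\eps^{-a})$ for $|k|\le a$.

The $\mu_k$ satisfy the recurrence with characteristic polynomial $\prod_i(T-e^{\ii\theta_i})$. Since the $\theta_i$ are real, its coefficients are bounded and the two extreme ones have modulus one. Running the recurrence in both directions gives $\mu_k=O(\eps^{-a})$ for all $|k|\le n$. Hence $\eps^{|k|}\mu_k\to0$ for $|k|>a$.
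\qed

We need to know when spaces of this type, attached to different points $o$, are independent. Call a family of integers $(e_j)_{j\in I}$ \emph{admissible} if
$$\sum_{j\in K}e_j>|K|(|K|-1)\qquad\textrm{for every nonempty }K\subset I .$$
Let $\Gamma_I$ be the graph with two vertices $j^+,j^-$ for each $j\in I$, in which all pairs of vertices are joined except the pairs $j^+j^-$. For $i\ne j$, the four edges between $i^\pm$ and $j^\pm$ form a cycle, which we call a \emph{block}.

\begin{lemma}\label{orient}
If $(e_j)_{j\in I}$ is admissible, then $\Gamma_I$ has an orientation in which $j^+$ and $j^-$ have outdegree at most $e_j$ for all $j$, and no block is a directed cycle.
\end{lemma}
\proof
By Hall's theorem, a tournament on $I$ with outdegrees at most $r_j$ exists as soon as the integers $r_j$ satisfy Landau's inequalities \cite{La}
\begin{equation}\label{landau}
\sum_{j\in K}r_j\ge\binom{|K|}2\qquad\textrm{for all }K\subset I.
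\end{equation}
Write $t_+=\max(t,0)$. By integrality, (\ref{landau}) holds for the sets of size $c$ if $\sum_{j\in I}(c-r_j)_+<\binom{c+1}2+1$. Put $\Phi(t)=\sum_j(t-e_j/2)_+$. If exactly $k\ge1$ summands are positive, admissibility gives $\Phi(t)\le k(t+\frac12)-\frac{k^2}2-\frac12$. Hence
$$\Phi(t)\le\tfrac12\bigl(t+\tfrac12\bigr)^2-\tfrac12\qquad\textrm{for }t\ge\tfrac12 .$$

Let $\sigma_j=0$ if $e_j$ is even. List the odd $e_j$ in nondecreasing order, and give them the signs $\sigma_j=1,-1,1,\ldots$ For every nonnegative nonincreasing function $\psi$ we then have $0\le\sum_j\sigma_j\psi(e_j/2)\le\sup\psi$. Consider the integers
$$r_j=\frac{e_j-\sigma_j}2,\qquad r'_j=\frac{e_j+3\sigma_j}2,\qquad\textrm{for which}\quad 3r_j+r_j'=2e_j .$$
We claim that both families satisfy (\ref{landau}). For an integer $c\ge1$,
$$\sum_j(c-r_j)_+=\Phi(c)+\frac12\sum_{e_j<2c}\sigma_j\le\binom{c+1}2+\frac18 .$$
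For $c\ge2$ put $\psi(t)=\frac12[(c+\frac32-t)_+-(c-\frac32-t)_+]$. Using convexity for the indices with $\sigma_j=0$, we get
$$\sum_j(c-r'_j)_+\le\frac{\Phi(c+\frac32)+\Phi(c-\frac32)}2-\sum_j\sigma_j\psi(e_j/2)\le\binom{c+1}2+\frac34 .$$
It remains to see that $r'_j\ge0$. This could fail only if $e_j=1$ and $\sigma_j=-1$. Then two members of the family would equal $1$, which is not admissible. The claim is proved.

Take tournaments $T,T'$ with outdegrees at most $r_j$ and $r'_j$ respectively. Orient the four edges of each block as prescribed by $T$. In each block on which $T'$ disagrees with $T$, reverse one edge. We are free to choose both ends of this edge, so we can treat the blocks one after the other while keeping the outdegrees of $j^+$ and $j^-$ within $1$ of each other, for all $j$. In the end their sum is at most $3r_j+r'_j=2e_j$, so each is at most $e_j$. No block has two edges in each direction, so none is a directed cycle.
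\qed

Now take $m$ pairs $(o_j,u_j)$, and mark the corresponding objects with an index $j$. The following statement is akin to interpolation on jets \cite{AH}. The sum over orientations in its proof is familiar from the theory of theta divisors of nodal curves, see \cite{Al}.

\begin{prop}\label{direct}
Given $m$, there is $n_0$ such that for each $n\ge n_0$ a general choice of $(o_j,u_j)_{j\le m}$ has the following property. For every $I\subset\{1,\ldots,m\}$ and every admissible family $(e_j)_{j\in I}$ with all $e_j\le n$, the sum $\sum_{j\in I}E^n_j(n-e_j)$ is direct.
\end{prop}
\proof
Replace $o_j,u_j,\bar u_j$ by arbitrary complex vectors $o_j,u_{j^+},u_{j^-}$. The independence of the generators of the spaces $E^n_j(n-e_j)$ is a Zariski open condition on $V_\C^{3m}$, and the original configurations are Zariski dense there. So for each $n$, $I$ and $(e_j)$ it is enough to find one complex configuration. We may assume $|I|\ge2$ and $n\ge2m$.

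For each vertex $\alpha$ of $\Gamma_I$ choose a line $L_\alpha$, in such a way that all the coefficients are algebraically independent real numbers. Let $p_{\alpha\beta}=p_{\beta\alpha}=\pm L_\alpha\times L_\beta$ be the intersection points, and put $o_j=p_{j^+j^-}$. Choose $u_{j^\pm}$ with $L_{j^\pm}(u_{j^\pm})=0$ and $L_{j^\mp}(u_{j^\pm})=1$. If $\alpha=j^\pm$ and $\beta$ is adjacent to $\alpha$, then
$$p_{\alpha\beta}=\pm[j,\beta]\,(u_\alpha+t_{\alpha\beta}\,o_j),\qquad [j,\beta]=\det(L_{j^+},L_{j^-},L_\beta).$$
For fixed $\alpha$ the numbers $t_{\alpha\beta}$ are distinct, because no three lines are concurrent.

Consider a relation $\sum_j(h_{j^+}+h_{j^-})=0$, where $h_\alpha$, for $\alpha=j^\pm$, is a binary form in $o_j,u_\alpha$ divisible by $o_j^{e_j}$. We must show that $h_{j^+}+h_{j^-}=0$ for each $j$. The operator $\prod_{\beta\ne\alpha}L_\beta$ kills every $h_\beta$ with $\beta\ne\alpha$, hence also $h_\alpha$. By apolarity for binary forms,
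$$h_\alpha=\sum_{\beta\ne\alpha}c_{\alpha\beta}\,p_{\alpha\beta}^n .$$
The $n$-th powers of the intersection points are independent, since the product of the lines other than $L_\alpha,L_\beta$ vanishes at all these points except $p_{\alpha\beta}$. So $c_{\beta\alpha}=-c_{\alpha\beta}$, and it suffices to prove that $c_{\alpha\beta}=0$ for the edges of $\Gamma_I$. Divisibility by $o_j^{e_j}$, with $e_j\le n$, gives for $\alpha=j^\pm$ the equations
\begin{equation}\label{system}
\sum_{\beta\textrm{ adjacent to }\alpha}c_{\alpha\beta}\,(\pm[j,\beta])^n\,t_{\alpha\beta}^k=0,\qquad 0\le k<e_j .
\end{equation}

Let $O_0$ be an orientation given by Lemma \ref{orient}, with outdegrees $\delta_\alpha$. At $\alpha$ keep the equations with $k<\delta_\alpha$. We obtain a square system, with one unknown for each edge. Expand its determinant along the groups of rows belonging to the vertices. A nonzero term assigns each edge to one of its ends, with $\delta_\alpha$ edges assigned to $\alpha$, that is, it corresponds to an orientation $O$ with outdegrees $\delta_\alpha$. So the determinant equals
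\begin{equation}\label{expansion}
\sum_O\pm\,\Delta_O\,|M_O|^n,\qquad M_O=\prod_{j^\pm\to\beta\textrm{ in }O}[j,\beta].
\end{equation}
Here $\Delta_O\ne0$ is a product of Vandermonde determinants which does not depend on $n$, and the signs depend only on $O$ and on the parity of $n$.

The $[j,\beta]$ are pairwise non-proportional irreducible polynomials in the coefficients of the lines. By algebraic independence, $|M_O|$ determines the exponent of each of them. This exponent is the indegree of $\beta$ within the block containing $j^\pm$ and $\beta$. Two different orientations of a $4$-cycle have the same indegrees only if both are directed cycles. Hence $|M_O|\ne|M_{O_0}|$ for $O\ne O_0$.

For each parity of $n$, (\ref{expansion}) is therefore a combination of the $n$-th powers of distinct positive numbers, with coefficients not all zero. It does not vanish for large $n$. There are finitely many choices of $I$ and $O_0$, so the bound on $n$ depends only on $m$.
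\qed

\emph{Proof of the Main Theorem, part (iii)}

Put $s_0=\lceil2\sqrt{md}\,\rceil$ and $s=s_0+2m-2$. Let $d$ be so large that $d-2m\ge\max(n_0,4ms)$. Choose the $(o_j,u_j)$ so that Proposition \ref{direct} holds for $d-2m\le n\le d$, the points $o_j$ are distinct, and the $2m$ lines of the conics $C_j(0)$ are distinct. For $J\subset\{1,\ldots,m\}$ write $Q_J=\prod_{j\in J}Q_j$. Given complex numbers $\gamma_{j,k}$, put
$$g_j(\eps)=\re\sum_{k=0}^d\gamma_{j,k}\,B^d_{j,k}(\eps),\qquad f(\eps)=\sum_{j=1}^m g_j(\eps).$$
Then $Q_j(\eps)$ kills $g_j(\eps)$. For small $\eps>0$, Proposition \ref{upper} gives
$$\rk f(\eps)\le N(2m,d-1)=2m(d-m+1)-m .$$

We choose the $\gamma_{j,k}$ with the following two properties.
\begin{itemize}
\item[(A)] The Hankel matrices $(\gamma_{j,\,d-2s+k+l})_{0\le k,l\le s}$ are nonsingular.
\item[(B)] Let $J$ have nonempty complement $I$, let $n=d-2|J|$, and let $(e_j)_{j\in I}$ be admissible with all $e_j\le n$. Then $Q_J(0)\circ f(0)\notin\sum_{j\in I}E_j^n(n-e_j)$.
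\end{itemize}
Property (A) holds for general $\gamma$. As $\gamma$ varies, the forms $f(0)$ have the same complex span as the $d$-th powers of the points of the $2m$ lines. So the forms $Q_J(0)\circ f(0)$ have the same span as the $n$-th powers of the points of the $2|I|$ lines belonging to $I$. Its dimension is
$$N(2|I|,n)=|I|(2n+1)-2|I|(|I|-1)>\sum_{j\in I}\bigl(2(n-e_j)+1\bigr).$$
Thus (B) excludes only finitely many proper real subspaces of values of $\gamma$.

We claim that $\srk f(\eps)\ge2m(d-m+1)$ for all small $\eps>0$. Otherwise, along a sequence $\eps\to0$, we have $f(\eps)=\sum_{v\in X}c_vv^d$ with nonzero coefficients and a set $X$ of fewer than $2m(d-m+1)$ real points. The sets $X_j=X\cap C_j(\eps)$ are disjoint for small $\eps$. Let $X'$ be the rest of $X$. We pass to subsequences whenever needed, and assume that the cardinalities of these sets are constant.

\smallskip
(a) \emph{$X'$ is empty.} Since $\binom{s_0+2}2>2md$, a nonzero real operator $G$ of degree $s_0$ vanishes on $X'$. No $Q_j(\eps)$ has a zero on $X'$, so after replacing such factors by products of lines we may assume that no $Q_j(\eps)$ divides $G$.

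Fix $j$, and divide $G\prod_{i\ne j}Q_i(\eps)$ by $Q_j(\eps)$. The remainder is a nonzero real operator
$$R=\sum_{k=0}^s\rho_k\,\zeta_j^{s-k}\xi_j^k+\sum_{k=1}^s\bar\rho_k\,\zeta_j^{s-k}(\xi'_j)^k .$$
The form $R\circ g_j(\eps)=G\prod_{i\ne j}Q_i(\eps)\circ f(\eps)$ is a combination of powers of the points of $X_j$. Rescale $R$ so that $\max|\rho_k|=1$, and pass to a limit, which we denote again by $R$.

If $|X_j|<2(d-2s)$, then Lemma \ref{shrink} gives $R\circ g_j(0)\in E_j^{d-s}(d-2s-1)$. For $l\ge1$, the coefficient of $o_j^{d-s-l}u_j^l$ in $R\circ g_j(0)$ is
$$\frac12\binom{d-s}{l}\sum_{k=0}^s\rho_k\,\gamma_{j,k+l}.$$
It would vanish for $d-2s\le l\le d-s$, against (A). So $|X_j|\ge2(d-2s)$ for all $j$, and $|X'|<4ms\le d-2m$. The $(d-2m)$-th powers of the points of $X'$ are therefore independent. But $Q_1(\eps)\cdots Q_m(\eps)\circ f(\eps)=0$ is a relation among them with nonzero coefficients. Hence $X'=\emptyset$.

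\smallskip
(b) \emph{The points on the conics do not suffice.} Put $a_j=\lfloor|X_j|/2\rfloor$. Let $J$ be a maximal set, possibly empty, such that
$$\sum_{j\in J}a_j\ge|J|\,(d-|J|+1).$$
Its complement $I$ is nonempty, because $2\sum_ja_j\le|X|<2m(d-m+1)$. Put $n=d-2|J|$. For every nonempty $K\subset I$, maximality gives
$$\sum_{j\in K}a_j<(|J|+|K|)(d-|J|-|K|+1)-|J|(d-|J|+1)=|K|\,(n-|K|+1).$$
This says that the integers $e_j=n-a_j\le n$, for $j\in I$, form an admissible family. By (a),
$$Q_J(\eps)\circ f(\eps)=\sum_{j\in I}h_j(\eps),$$
where $h_j(\eps)$ is a combination of the $n$-th powers of the at most $2a_j+1$ points of $X_j$. The left side converges to $Q_J(0)\circ f(0)$.

If the $h_j(\eps)$ are unbounded, divide by the largest of their norms and pass to the limit. Lemma \ref{shrink} then gives a nontrivial relation among the spaces $E_j^n(n-e_j)$, against Proposition \ref{direct}. If they are bounded, the same lemma gives $Q_J(0)\circ f(0)\in\sum_{j\in I}E_j^n(n-e_j)$, against (B). This proves the claim and the theorem.
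\qed

All the non-symmetric decompositions used above can be found by linear algebra, as follows.

\subsection*{Algorithm to compute the short decompositions}

Let $f$ be one of the forms of the Main Theorem. Let $F$ be the product of the equations of its $m$ conics, with $m=1$ in (i) and (ii), and put $N=N(2m,d-1)$.
\begin{enumerate}
\item Choose real points $v_1,\ldots,v_N$ of the curve $F=0$ whose $(d-1)$-th powers are independent. For $m=1$ any $2d-1$ distinct points will do.
\item Solve the three linear systems
$$\tfrac1d\,\partial_xf=\sum_i a_iv_i^{d-1},\qquad \tfrac1d\,\partial_yf=\sum_i b_iv_i^{d-1},\qquad \tfrac1d\,\partial_zf=\sum_i c_iv_i^{d-1}.$$
\item Then $f=\sum_{i=1}^N v_i^{\otimes(d-1)}\otimes(a_ix+b_iy+c_iz)$.
\end{enumerate}
The form $f_d$ has integer coefficients, and for it the points $v_i$ can be taken rational. Hence $f_d$ is a counterexample to Comon's conjecture over every subfield of $\R$.

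\begin{thebibliography}{99}

\bibitem{CGLM}
P.~COMON, G.~GOLUB, L.-H. LIM, and B.~MOURRAIN.
\newblock Symmetric tensors and symmetric tensor rank.
\newblock {\em SIAM J. Matrix Anal. Appl.}, 30:1254--1279, 2008.

\bibitem{ZHQ}
X.~ZHANG, Z.-H. HUANG, and L.~QI.
\newblock Comon's conjecture, rank decomposition, and symmetric rank decomposition of symmetric tensors.
\newblock {\em SIAM J. Matrix Anal. Appl.}, 37:1719--1728, 2016.

\bibitem{Fr}
S.~FRIEDLAND.
\newblock Remarks on the symmetric rank of symmetric tensors.
\newblock {\em SIAM J. Matrix Anal. Appl.}, 37:320--337, 2016.

\bibitem{Se}
A.~SEIGAL.
\newblock Ranks and symmetric ranks of cubic surfaces.
\newblock {\em J. Symbolic Comput.}, 101, 2020. arXiv:1801.05377.

\bibitem{Sh1}
Y.~SHITOV.
\newblock A counterexample to Comon's conjecture.
\newblock {\em SIAM J. Appl. Algebra Geom.}, 2:428--443, 2018. Numbering as in arXiv:1705.08740.

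\bibitem{Dr}
J.~DRAISMA.
\newblock Erratum: A counterexample to Comon's conjecture.
\newblock {\em SIAM J. Appl. Algebra Geom.}, 8, 2024.

\bibitem{Sh2}
Y.~SHITOV.
\newblock Comon's conjecture over the reals.
\newblock {\em viXra:2009.0134}, 2020.

\bibitem{WS}
K.~WANG and A.~SEIGAL.
\newblock Lower bounds on the rank and symmetric rank of real tensors.
\newblock {\em J. Symbolic Comput.}, 118, 2023. arXiv:2202.11740.

\bibitem{Lo}
B.~LOVITZ.
\newblock A $27\times27\times27$ counterexample to Comon's conjecture.
\newblock {\em arXiv:2609.28292}, 2026.

\bibitem{Li}
J.~LI.
\newblock Rank additivity and Comon's conjecture for real Hankel tensors.
\newblock {\em arXiv:2611.13823}, 2026.

\bibitem{MV}
T.~MA\'NDZIUK and E.~VENTURA.
\newblock Symmetrization maps and minimal border rank Comon's conjecture.
\newblock {\em arXiv:2411.05721}, 2024.

\bibitem{CO}
P.~COMON and G.~OTTAVIANI.
\newblock On the typical rank of real binary forms.
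\newblock {\em Linear Multilinear Algebra}, 60:657--667, 2012. Numbering as in arXiv:0909.4865.

\bibitem{Cou}
A.~COUVREUR.
\newblock The dual minimum distance of arbitrary-dimensional algebraic-geometric codes.
\newblock {\em J. Algebra}, 350:84--107, 2012. arXiv:0905.2345.

\bibitem{BB}
E.~BALLICO and A.~BERNARDI.
\newblock Real and complex rank for real symmetric tensors with low ranks.
\newblock {\em Algebra}, Article ID 794054, 2013.

\bibitem{La}
H.~G. LANDAU.
\newblock On dominance relations and the structure of animal societies III. The condition for a score structure.
\newblock {\em Bull. Math. Biophys.}, 15:143--148, 1953.

\bibitem{AH}
J.~ALEXANDER and A.~HIRSCHOWITZ.
\newblock Interpolation on jets.
\newblock {\em J. Algebra}, 192:412--417, 1997.

\bibitem{Al}
V.~ALEXEEV.
\newblock Compactified Jacobians and Torelli map.
\newblock {\em Publ. Res. Inst. Math. Sci.}, 40:1241--1265, 2004.

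\end{thebibliography}

\end{document}
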